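\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}

\title{The $L^1$-norm of multidimensional exponential sums:\\ shorter proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petridis showed that the exponential sum $F_A$ of a finite set $A$ has $L^1$-norm well above $\log|A|$ in two situations: when $A\subset\Z^2$ consists of many large rows, and when $A\subset\Z$ is Freiman isomorphic to a 3-dimensional set. We give short, self-contained proofs of both theorems, with stronger bounds and without constructing a test function. The first rests on a one-step proof of the inequality of McGehee, Pigno and Smith. The second reduces to the lattice case, because a Freiman isomorphism of degree $k$ changes $\|F_A\|_1^{-2}$ by at most $\pi^2/k$.
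\end{abstract}

\section{Introduction}

We first fix some conventions. The letter $c$ denotes a positive absolute constant, which may vary from one statement to the next. We put $e(t)=\exp(2\pi i t)$ and $\T=\mathbb{R}/\Z$. Integrals, norms and inner products on $\T^d$ refer to the uniform probability measure. For a finite non-empty set $A\subset\Z^d$ we write
\[
F_A(x)=\sum_{a\in A}e(a\cdot x)\qquad(x\in\T^d).
\]

The subject goes back to a conjecture of Littlewood, settled by Konyagin \cite{Konyagin} and by McGehee, Pigno and Smith \cite{MPS}.

\begin{theorem}[McGehee--Pigno--Smith, Konyagin]\label{thm:1D}
Every finite non-empty set $A\subset\Z$ satisfies $\|F_A\|_1\geq c\log|A|$.
\end{theorem}

Arithmetic progressions show that the order of magnitude is correct. Petridis \cite{Petridis} proved two theorems saying that sets which spread out in several directions have a larger norm. They are phrased in the following terms.

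\begin{definition}
A \emph{row} of $A\subset\Z^2$ is a non-empty intersection of $A$ with a line on which $x_2$ is constant. A \emph{planar slice} of $A\subset\Z^3$ is a non-empty intersection of $A$ with a plane on which $x_3$ is constant, regarded as a subset of $\Z^2$.
\end{definition}

Permuting coordinates preserves $\|F_A\|_1$, so the choice of axes is immaterial. As in \cite{Petridis}, a set \emph{consists of at least $r$ rows of size at least $s$} if it has $r$ or more rows and each of its rows has $s$ or more elements. We assume throughout that the parameters $p,r,s$ are at least 3.

\begin{theorem}\label{thm:2D}
If a finite set $A\subset\Z^2$ consists of at least $r$ rows of size at least $s$, then
\[
\|F_A\|_1\geq c\log r\log s .
\]
\end{theorem}

Theorem~1.2 of \cite{Petridis} has $(\log r/\log\log r)^{1/2}$ in place of $\log r$. The sharp form above was asked for by Gowers and proved by Hanson \cite{Hanson}, whose argument is the shortest we know. It applies the generalised Hardy inequality of \cite{MPS} in one variable and integrates over the other, so that all the work lies in that inequality. We keep Hanson's integration. Our contribution here is a simpler proof of the inequality, related to a recent argument of Alsalem \cite{Alsalem}.

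The second theorem concerns sets of integers.

\begin{definition}
A bijection $\theta:A\to B$ between subsets of abelian groups is a \emph{Freiman isomorphism of degree $k$} if, for all $a_1,\dots,a_{2k}\in A$,
\[
\sum_{j\leq k}a_j=\sum_{j>k}a_j\quad\Longleftrightarrow\quad\sum_{j\leq k}\theta(a_j)=\sum_{j>k}\theta(a_j).
\]
\end{definition}

\begin{theorem}\label{thm:3D}
Let a finite set $A\subset\Z^3$ have at least $p$ planar slices, and let each of its planar slices consist of at least $r$ rows of size at least $s$. Put $L=\log p\log r\log s$. If $B\subset\Z$ is Freiman isomorphic of degree $k$ to $A$, then
\[
\|F_B\|_1\geq c\min\{L,k^{1/2}\}.
\]
In particular, $\|F_B\|_1\geq cL^{1/2}$ as soon as $k\geq L$.
\end{theorem}

Theorem~1.3 of \cite{Petridis} takes $k=62L$ and obtains the weaker bound
\[
\|F_B\|_1\geq c\left(\frac{L}{\log\log p\,\log\log r\,\log\log s}\right)^{1/2}.
\]
Its proof runs the iteration of Cohen \cite{Cohen}, Davenport \cite{Davenport} and Pichorides \cite{Pichorides} three times, one inside another, and follows the spectra of the resulting test functions through the isomorphism. We know of no other proof; the result for sets of integers in \cite{Hanson} has a different hypothesis, namely gaps between the pieces of the set. We avoid the iteration by comparing the norms of $F_A$ and $F_B$ directly.

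\begin{theorem}\label{thm:transfer}
If finite non-empty sets $A\subset\Z^{d}$ and $B\subset\Z^{d'}$ are Freiman isomorphic of degree $k$, then
\[
\left|\frac{1}{\|F_A\|_1^2}-\frac{1}{\|F_B\|_1^2}\right|\leq\frac{\pi^2}{k}.
\]
\end{theorem}

The nearest earlier statement known to us is due to Burgin and Mao \cite[Lemma~17]{BurginMao}. It shows that the two norms differ by $O(|A|/k)$, which gives nothing when $k$ is only logarithmic in $|A|$.

In Sect.~\ref{sec:hardy} we prove the one-variable inequality, and in Sect.~\ref{sec:lattice} we deduce Theorems~\ref{thm:1D} and~\ref{thm:2D}. Sect.~\ref{sec:integers} contains the proofs of Theorems~\ref{thm:transfer} and~\ref{thm:3D}, and Sect.~\ref{sec:small} some closing remarks. No result from the papers cited is used in any proof.

\section{An inequality of McGehee, Pigno and Smith}\label{sec:hardy}

The proof in \cite{MPS} splits the frequencies of a trigonometric polynomial $F$ into blocks of geometrically growing size. It attaches an outer function to each block, assembles a test function recursively, and estimates the interference between blocks. We instead use an outer function to cut $F$ itself down to height $\lambda$. The result is compared with a partial sum of $F$ by expanding one square, and we then integrate over $\lambda$.

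Damping $F$ by an outer function and integrating over the height is also the method of Alsalem \cite[Propositions~2.3, 2.7 and~2.8]{Alsalem}, who obtains a short proof of Theorem~\ref{thm:1D} in this way. That argument is for coefficients close to integers. In several dimensions we need arbitrary complex coefficients, and the following lemma allows them.

\begin{lemma}\label{lem:hardy}
Let $F(t)=\sum_{j=1}^n z_je(a_jt)$, where $a_1<\dots<a_n$ are integers and $z_1,\dots,z_n\in\mathbb{C}$. Put $\sigma_j=|z_1|+\dots+|z_j|$. Then, reading $0/0$ as $0$,
\begin{equation}\label{eq:main}
\sum_{j=1}^n\frac{|z_j|^2}{\sigma_j}\leq4\|F\|_1 .
\end{equation}
In particular we have the inequality of McGehee, Pigno and Smith,
\begin{equation}\label{eq:mps}
\sum_{j=1}^n\frac{|z_j|}{j}\leq8\|F\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and let $\varphi=\log^+(|F|/\lambda)$, where $\log^+y=\log\max\{y,1\}$. This function is real and Lipschitz, so its Fourier series converges absolutely. Set
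\[
w(t)=\exp\Big(-\widehat\varphi(0)-2\sum_{l\geq1}\widehat\varphi(l)e(lt)\Big).
\]
The exponent has real part $-\varphi$, so $|w|\leq1$ and $|Fw|=\min\{|F|,\lambda\}$. Expanding the exponential shows that $w$ has no negative frequencies and has constant term $\exp(-\int\varphi)$. Hence $\int(1-\re w)\leq\int\varphi$.

Let $G$ be the sum of those terms $z_je(a_jt)$ for which $\sigma_j\leq\lambda$, so that $|G|\leq\lambda$. Every frequency of $(F-G)w$ exceeds every frequency of $G$. Thus $\langle Fw,G\rangle=\int|G|^2w$, and
\[
0\leq\|Fw-G\|_2^2=\|Fw\|_2^2-\|G\|_2^2+2\int|G|^2(1-\re w).
\]
The last integral is at most $\lambda^2\int\varphi$. Dividing by $\lambda^2$ gives
\[
\frac1{\lambda^2}\sum_{j:\,\sigma_j\leq\lambda}|z_j|^2\leq\int_\T\left(\min\Big\{\frac{|F|}{\lambda},1\Big\}^2+2\log^+\frac{|F|}{\lambda}\right).
\]
Now integrate over $0<\lambda<\infty$. The left side becomes $\sum_j|z_j|^2/\sigma_j$. The right side becomes $4\|F\|_1$, since for $y\geq0$
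\[
\int_0^\infty\min\{y/\lambda,1\}^2\,d\lambda=2y\qquad\text{and}\qquad\int_0^\infty\log^+(y/\lambda)\,d\lambda=y .
\]
This proves \eqref{eq:main}.

Let $S$ be the left side of \eqref{eq:mps}. We have $|z_j|/j\leq|z_j|^2/\sigma_j+\sigma_j/(4j^2)$ by the arithmetic--geometric mean inequality, and $\sum_j\sigma_j/j^2\leq2S$ because $\sum_{j\geq l}j^{-2}\leq2/l$. So $S\leq4\|F\|_1+S/2$, which is \eqref{eq:mps}.
\end{proof}

\section{The Littlewood conjecture in two and three dimensions}\label{sec:lattice}

Taking every $z_j=1$ in \eqref{eq:main} proves Theorem~\ref{thm:1D} with $c=1/4$. To add a dimension we freeze all variables but one, following Hanson \cite{Hanson}.

\begin{proof}[Proof of Theorem~\ref{thm:2D}]
Let $A\subset\Z^d$ with $d\geq2$. Let $a_1<\dots<a_n$ be the values of the last coordinate on $A$, and let $A_1,\dots,A_n\subset\Z^{d-1}$ be the corresponding fibres. Then $F_A(x,t)=\sum_jF_{A_j}(x)e(a_jt)$. Apply \eqref{eq:mps} for each $x\in\T^{d-1}$ and integrate over $x$ to get
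\begin{equation}\label{eq:fibres}
\|F_A\|_1\geq\frac18\sum_{j=1}^n\frac{\|F_{A_j}\|_1}{j}\geq\frac{\log n}{8}\,\min_j\|F_{A_j}\|_1 .
\end{equation}
In Theorem~\ref{thm:2D} the fibres are the rows, so $n\geq r$ and $\|F_{A_j}\|_1\geq\frac14\log s$ for all $j$. Therefore $\|F_A\|_1\geq\frac1{32}\log r\log s$.
\end{proof}

One more application of \eqref{eq:fibres}, with the planar slices as fibres, shows that the set $A$ of Theorem~\ref{thm:3D} satisfies
\begin{equation}\label{eq:3D}
\|F_A\|_1\geq L/256 .
\end{equation}

\section{Freiman images of multidimensional sets}\label{sec:integers}

It remains to carry \eqref{eq:3D} across a Freiman isomorphism. Write $kB$ for the set of sums of $k$ elements of $B$, with $0B=\{0\}$. We will see that the cost of the transfer is controlled by the ratio $|kB|/|(k-1)B|$, and that this ratio is close to 1 when $k$ is large compared with $\|F_B\|_1^2$.

We need three lemmata. The first uses a kernel of de la Vall\'ee Poussin type.

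\begin{lemma}\label{lem:kernel}
Under the hypotheses of Theorem~\ref{thm:transfer},
\[
|(k-1)B|\,\|F_A\|_1^2\leq|kB|\,\|F_B\|_1^2 .
\]
\end{lemma}

\begin{proof}
Let $\theta:A\to B$ be the isomorphism. For $j\in\{k-1,k\}$, applying $\theta$ to each summand gives a well-defined bijection $\theta_j:jA\to jB$. (For $j=k-1$, add one element of $A$ to both sides of a relation.) Moreover, for $u\in kA$, $v\in(k-1)A$ and $a\in A$, we have $\theta_k(u)=\theta_{k-1}(v)+\theta(a)$ exactly when $u=v+a$. So, putting
\[
P_j(x,y)=\sum_{u\in jA}e\big(u\cdot x-\theta_j(u)\cdot y\big),
\]
we find by orthogonality that
\[
\int_{\T^{d'}}P_k(x,y)\,\overline{P_{k-1}(x,y)}\,F_B(y)\,dy=\sum_{v\in(k-1)A}\ \sum_{a\in A}e(a\cdot x)=|(k-1)B|\,F_A(x).
\]
Take absolute values and integrate over $x$. For each $y$, the Cauchy--Schwarz inequality and Parseval's identity give $\int|P_kP_{k-1}|\,dx\leq(|kB|\,|(k-1)B|)^{1/2}$. The lemma follows.
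\end{proof}

The second lemma is a variant of Paley's inequality for lacunary coefficients, which Fournier \cite{Fournier} applied to Littlewood's problem. Its proof combines two standard devices, a Riesz product and the complex convexity of $L^1$ (see \cite{DGT}).

\begin{lemma}\label{lem:paley}
Let $B\subset\Z^d$ be finite and let $b_1,\dots,b_m\in B$. Let $E$ be the set of $\varepsilon\in\{-1,0,1\}^m$ with $\sum_j\varepsilon_j=1$ and $\sum_j\varepsilon_jb_j\in B$. If the first non-zero entry of every $\varepsilon\in E$ is $+1$, then $m\leq\pi^2\|F_B\|_1^2$.
\end{lemma}

\begin{proof}
For $t\in\T^m$ define
\[
\Psi(t)=\int_{\T^d}\int_\T F_B(x)\,e(y)\prod_{j=1}^m\big(1+\cos2\pi(t_j-b_j\cdot x-y)\big)\,dy\,dx .
\]
The product is non-negative and has integral 1 in $t$, so $\|\Psi\|_1\leq\|F_B\|_1$. Multiplying it out gives
\[
\Psi(t)=\sum_{\varepsilon\in E}2^{-(|\varepsilon_1|+\dots+|\varepsilon_m|)}e(\varepsilon\cdot t).
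\]
Let $\Psi_j$ be the part of this sum in which $\varepsilon_1=\dots=\varepsilon_{j-1}=0$. Thus $\Psi_1=\Psi$ and $\Psi_{m+1}=0$. By hypothesis
\[
\Psi_j=\Psi_{j+1}+e(t_j)\,\psi_j,
\]
where $\Psi_{j+1}$ and $\psi_j$ depend only on $t_{j+1},\dots,t_m$. The $j$th unit vector lies in $E$, so $\psi_j$ has constant term $1/2$ and $\|\psi_j\|_1\geq1/2$.

For complex $\alpha$ and $\beta$, a translation of $\tau$ followed by the triangle inequality gives
\[
\int_\T|\alpha+\beta e(\tau)|\,d\tau=\int_\T\Big|\,|\alpha|+|\beta|\cos2\pi\tau+i|\beta||\sin2\pi\tau|\,\Big|\,d\tau\geq\Big|\,|\alpha|+\frac{2i}{\pi}|\beta|\,\Big| .
\]
Apply this in the variable $t_j$, and then use the triangle inequality for the integral over the other variables. We obtain
\[
\|\Psi_j\|_1^2\geq\Big|\,\|\Psi_{j+1}\|_1+\frac{2i}{\pi}\|\psi_j\|_1\Big|^2\geq\|\Psi_{j+1}\|_1^2+\frac1{\pi^2}.
\]
Summing over $j$ gives $\|\Psi\|_1^2\geq m/\pi^2$.
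\end{proof}

The third lemma bounds the growth of $kB$. We count sums through their lexicographically extreme representations, as Nathanson and Ruzsa did in their work on Khovanskii's theorem \cite{NR}. The point is that the summands in such a representation satisfy the hypothesis of Lemma~\ref{lem:paley}.

\begin{lemma}\label{lem:growth}
For every finite non-empty $B\subset\Z^d$ and every $k\geq1$,
\[
\Big(1-\frac{\pi^2\|F_B\|_1^2}{k}\Big)|kB|\leq|(k-1)B| .
\]
\end{lemma}

\begin{proof}
Write $B=\{b_1,\dots,b_N\}$ and $M=\pi^2\|F_B\|_1^2$, and let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\Z^N$. A vector $u\in\Z_{\geq0}^N$ has \emph{length} $\sum_ju_j$ and \emph{value} $\sum_ju_jb_j$. Call $u$ \emph{greedy} if it is lexicographically the largest vector of its length and value. The set $U_k$ of greedy vectors of length $k$ has $|kB|$ elements. We make two observations about a greedy vector $u$.

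First, if $u_j\geq1$ then $u-\mathbf e_j$ is greedy. Indeed, if $v$ were a larger vector of the same length and value, then $v+\mathbf e_j$ would beat $u$.

Second, $u$ has at most $M$ non-zero entries. Indeed, suppose that $\varepsilon\in\{-1,0,1\}^N$ vanishes wherever $u$ does, that $\sum_j\varepsilon_j=1$, and that $\sum_j\varepsilon_jb_j=b_l$ for some $l$. Then $u-\varepsilon+\mathbf e_l$ has non-negative entries and the same length and value as $u$. It would beat $u$ if the first non-zero entry of $\varepsilon$ were $-1$. So Lemma~\ref{lem:paley} applies to the elements $b_j$ with $u_j\geq1$, taken in order.

The map $(u,j)\mapsto(u-\mathbf e_j,j)$ is injective, and so the two observations give
\[
(k-M)|U_k|\leq\sum_{u\in U_k}\ \sum_{j:\,u_j\geq1}(u_j-1)\leq\sum_{v\in U_{k-1}}\sum_{j=1}^Nv_j=(k-1)|U_{k-1}| .
\]
Dividing by $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
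Lemmata~\ref{lem:growth} and~\ref{lem:kernel} give
\[
1-\frac{\pi^2\|F_B\|_1^2}{k}\leq\frac{|(k-1)B|}{|kB|}\leq\frac{\|F_B\|_1^2}{\|F_A\|_1^2}.
\]
Hence $\|F_B\|_1^{-2}-\|F_A\|_1^{-2}\leq\pi^2/k$. The same holds with $A$ and $B$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3D}]
By Theorem~\ref{thm:transfer} and \eqref{eq:3D},
\[
\frac1{\|F_B\|_1^2}\leq\frac{256^2}{L^2}+\frac{\pi^2}{k}\leq\frac{257^2}{\min\{L,k^{1/2}\}^2}.
\]
This is the stated bound with $c=1/257$. The last assertion follows because $L\geq1$.
\end{proof}

\section{Remarks on the degree of the isomorphism}\label{sec:small}

For $k\geq L^2$, Theorem~\ref{thm:3D} gives $\|F_B\|_1\geq cL$. This is the correct order, as one sees by taking $A$ to be a $p\times r\times s$ box and $k$ very large, and applying Theorem~\ref{thm:transfer}.

Nothing in Sect.~\ref{sec:integers} is special to three dimensions. If $B\subset\Z$ is Freiman isomorphic of degree $k$ to a set as in Theorem~\ref{thm:2D}, the same deduction gives
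\[
\|F_B\|_1\geq c\min\{\log r\log s,\ k^{1/2}\}.
\]
When $r,s\geq|B|^\delta$ and $k\geq\log^4|B|$, this is at least $c\,\delta^2\log^2|B|$. Petridis expected a gain of a power of $\log|B|$ for 2-dimensional sets, but noted that it was beyond the method of \cite{Petridis}.

The term $k^{1/2}$ cannot be improved by sharpening Lemma~\ref{lem:growth}. If $B$ is the standard basis of $\Z^n$, then $\|F_B\|_1^2\leq n$ and $|kB|/|(k-1)B|=(n+k-1)/k$, so the ratio is bounded only once $k$ is at least of order $n$. This example does not rule out a different argument for small degrees.

\begin{question}
Is there an absolute constant $k$ for which the hypotheses of Theorem~\ref{thm:3D} imply $\|F_B\|_1\geq cL^{1/2}$?
\end{question}

\end{document}
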